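\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Db}{\mathcal D}
\newcommand{\eucl}{\mathrm{eucl}}

\title{Almost minimal submanifolds, volume and surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small
\textsc{Abstract.---}
We show that every closed connected $n$-manifold embeds in a unit sphere with mean curvature everywhere less than $\eps$ and with volume bounded in terms of $n$ and $\eps$ only. This extends to all dimensions Kusner's uniform bound on the Willmore energy of surfaces. It also implies Jammes's uniform bounds on the M\"obius volume and on the Friedlander--Nadirashvili invariant.

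The proof carries out surgeries by cutting and pasting a bounded number of sheets. The resulting branch loci are then removed while keeping the mean curvature small.

Keywords: mean curvature, conformal volume, branched covers, surgeries.
}

\section{Introduction}

Let $M$ be a smooth closed connected manifold of dimension $n$. For an immersion $F$ of $M$ in the unit sphere $S^N$, we write $\Vol(F)$ for the induced volume and $H$ for the mean curvature vector, that is, the trace of the second fundamental form divided by $n$. In \cite{Ja}, P.~Jammes proved that the invariant
\begin{equation}
\nu(M)=\inf_g\sup_{\tilde g\in[g]}\lambda_1(M,\tilde g)\Vol(M,\tilde g)^{2/n}
\end{equation}
of L.~Friedlander and N.~Nadirashvili \cite{FN} is bounded in terms of $n$ alone. By \cite{LY} and \cite{ESI} one has $\nu(M)\le nV_{\mathcal M}(M)^{2/n}$, where
\begin{equation}
V_{\mathcal M}(M)=\inf_F\sup_\mu\Vol(\mu\circ F)
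\end{equation}
and $\mu$ runs over the M\"obius transformations of the sphere. What Jammes actually bounds is this \emph{M\"obius volume}.

For surfaces, as he observes, the bound is a consequence of a stronger fact about mean curvature: R.~Kusner \cite{Ku} immersed every closed surface in $\R^3$ with Willmore energy less than $16\pi$. Orientable surfaces even have minimal embeddings in $S^3$ of area less than $8\pi$ (\cite{La}, \cite{Ku}). To my knowledge, no counterpart of these facts has been published in higher dimensions. The immersions of \cite{Ja} are made of thin tubes, on which $\int|H|^n$ tends to infinity as the radius tends to zero. Nor can one control the whole second fundamental form. Every $n$-manifold immerses in a unit ball with uniformly bounded curvature \cite{Gr3}, but a bound on the volume as well would bound the Betti numbers \cite{CL}.

Let us call an immersion in $S^N$ \emph{$\eps$-minimal} if $|H|<\eps$ at every point. Our main result is that almost minimal submanifolds of bounded volume realize all diffeomorphism types.

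\begin{theo}\label{main}
For every $n\ge2$ and $\eps>0$ there are constants $c(n,\eps)$ and $N(n,\eps)$ such that every closed connected $n$-manifold has an $\eps$-minimal embedding in $S^N$ of volume at most $c$.
\end{theo}

In particular, the total mean curvature studied by B.-Y.~Chen \cite{Ch} and the conformal volume can be bounded uniformly, and by the same embedding.

\begin{corollary}
There is a constant $c(n)$ such that every closed connected $n$-manifold has an embedding $F$ in $S^N\subset\R^{N+1}$ with
$$\int_M|H_\eucl|^n\le c\qquad\text{and}\qquad\sup_\mu\Vol(\mu\circ F)\le c,$$
where $H_\eucl$ is the mean curvature in $\R^{N+1}$.
\end{corollary}

Indeed, for $\eps=1$ we have $|H_\eucl|\le\sqrt2$, which gives the first bound. The monotonicity formula (\cite{Si}, \S17) then gives $\Vol(F(M)\cap B(b,\rho))\le C(n)\rho^n$ for every Euclidean ball. A M\"obius transformation has conformal factor $(1-|b|^2)/|x-b|^2$ with $|b|<1$. The second bound follows by summing over the shells $2^k\le|x-b|/(1-|b|)<2^{k+1}$, $k\ge0$.

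The general scheme of the proof, surgeries followed by the finite generation of the cobordism groups, is that of \cite{Ja}. The surgeries themselves are done differently. When two immersions coincide on an open set, we cut both along a hypersurface and paste them crosswise. Section~\ref{two} shows that the resulting branch locus can be removed within the class of $\eps$-minimal immersions, which settles the case of surfaces. In Section~\ref{three} we show that any number of disjoint surgeries of the same degree can be done with a bounded number of sheets. Cutting and pasting preserves the cobordism class, so large Pontryagin numbers require a further construction, given in Section~\ref{four}.

Several ingredients come from elsewhere. The local model $z=w^2$ and two-valued graphs are classical in the study of branched minimal submanifolds (see \cite{FMM} and its references). The foliated manifolds of Section~\ref{three} are inspired by A.~Haefliger's classifying spaces \cite{Ha} and A.~Phillips's maps of constant rank \cite{Ph}. The idea that arbitrarily complicated manifolds have maps of bounded multiplicity is found in the work of M.~Gromov \cite{Gr2}.

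Our constant is not explicit, and we do not obtain exactly minimal submanifolds. One may ask whether $c$ can be chosen independent of $\eps$. This is true for orientable $3$-manifolds. They are simple three-fold covers of $S^3$ branched over a link (\cite{Hi}, \cite{Mo}), so Proposition~\ref{resolve} gives the bound $3\Vol(S^3)+1$.

\section{Dimension 2}\label{two}

We fix $n\ge2$ and $\eps>0$. The tools of this section are stated in dimension $n$, since they will be used again later.

By stereographic projection we work in $\R^N$ with the spherical metric $e^{2\omega}g_\eucl$, where $e^\omega=2/(1+|x|^2)$. Whenever a new immersion is introduced, a small perturbation makes it miss the pole. The two mean curvatures in $\R^N$ are related by
\begin{equation}\label{conf}
H=e^{-2\omega}\bigl(H_\eucl-(\nabla\omega)^\perp\bigr).
\end{equation}
Since $\R^N$ is totally geodesic in $\R^{N+1}$, we may increase $N$ freely. Each construction below adds a bounded number of coordinates and is used a bounded number of times, so $N$ will stay bounded. It is enough to construct immersions, because they can be perturbed to embeddings when $N>2n$.

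\begin{lemma}\label{start}
\textup{(i)} Every closed $n$-manifold has an $\eps$-minimal immersion.

\textup{(ii)} The germ at a point of an $\eps$-minimal immersion extends to an $\eps$-minimal immersion of $S^n$ of volume at most $\Vol(S^n)+1$.
\end{lemma}

\begin{proof}
(i) Take a Riemannian metric and finitely many charts $x_\alpha$ in which it is $\delta$-close to the Euclidean metric. Take functions $\chi_\alpha$ supported in these charts with $\sum\chi_\alpha^2=1$. The map $\Phi=n^{-1/2}(\chi_\alpha e^{i\lambda x_\alpha^j})_{\alpha,j}$ has values in a unit sphere. Its induced metric, multiplied by $n/\lambda^2$, converges smoothly to $\sum\chi_\alpha^2|dx_\alpha|^2$ as $\lambda\to\infty$. Hence $nH=\Delta\Phi+n\Phi$ has norm at most $C(n)\delta+O(1/\lambda)$.

(ii) Write the germ as the graph of a map $v=O(|x|^2)$ over its tangent great sphere. Let $\chi$ be a logarithmic cutoff, equal to $1$ for $|x|\le\delta^2$ and to $0$ for $|x|\ge\delta$, so that $|x||d\chi|+|x|^2|d^2\chi|\to0$ as $\delta\to0$. The graph of $\chi v$ has mean curvature $\chi H(0)+o(1)$, and its volume tends to $\Vol(S^n)$.
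\end{proof}

Let $Q$ be a closed $n$-manifold. We call $F:Q\to\R^N$ a \emph{branched immersion} if it is an immersion outside a closed submanifold $R$ of codimension $2$, and if near $R$ we have $F=\Psi\circ\pi$, where $\pi$ is a double cover ramified along $R$ and $\Psi$ is an immersion. Its mean curvature $H_F$ extends continuously across $R$, so $\eps$-minimality makes sense.

We use Fermi coordinates $(y,z)\in R\times\C$ around $\pi(R)$, for the metric $\Psi^*g_\eucl$, and coordinates $(y,w)$ on $Q$ with $z=w^2$. Globally, $w$ lies in a Euclidean plane bundle $\nu_R$ over $R$. We give $Q$ the smooth structure defined by these coordinates, which does not change its diffeomorphism type. A function on $Q$ is \emph{basic} if it depends only on $y$ near $R$. Every open cover has a subordinate partition of unity by basic functions.

Choose a smooth map $h:Q\to\R^q$ equal to $a(y)w$ near $R$, where $a(y)$ is a linear isometric embedding of the fibre of $\nu_R$. It can be taken with $q=n+1$ and with support in any neighbourhood of $R$. For $y\in R$ put
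$$\mathcal S_y=\bigl\{\bigl(d\Psi_{(y,0)}(\eta,\zeta^2),\,a(y)\zeta\bigr):\eta\in T_yR,\ \zeta\in\C\bigr\}\subset\R^{N+q}.$$
This is a Euclidean minimal submanifold, congruent to $\R^{n-2}\times\mathcal S$, where $\mathcal S=\{(\zeta^2,\zeta)\}\subset\C^2$. Let $u(y,\zeta)$ be a smooth compactly supported field on $\nu_R$ such that $u(y,\cdot)$ is normal to $\mathcal S_y$. For a small positive basic function $\theta$, set
\begin{equation}\label{formula}
F_\theta=(F,\theta h)+\theta^4u(y,w/\theta).
\end{equation}
The term $\theta h$ removes the branching. It creates a mean curvature which is bounded, but depends on the geometry of $R$. The following lemma allows us to cancel it with $u$.

\begin{lemma}\label{dense}
Let $L$ be the Jacobi operator of $\mathcal S$ in $\C^2\times\R^m$. The fields $Lu$, with $u$ smooth and compactly supported, are uniformly dense among the continuous normal fields that tend to zero at infinity.
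\end{lemma}

\begin{proof}
Otherwise a nonzero finite measure annihilates them. By elliptic regularity, it is given by a smooth integrable field $v$ with $Lv=0$. At distance $r$ from the origin, $\mathcal S$ is almost flat at scale $r$, so interior estimates give $|v|=O(r^{-2})$. For the usual cutoffs $\chi_r$ we get
$$-\int\langle L(\chi_rv),\chi_rv\rangle=\int|\nabla\chi_r|^2|v|^2\longrightarrow0.$$
Write $v=v'+v''$ according to the splitting $\C^2\times\R^m$. By the second variation formula for complex submanifolds \cite{Sm}, the left-hand side is the sum of $\int|\nabla(\chi_rv'')|^2$ and a positive multiple of $\int|\bar\partial(\chi_rv')|^2$. Thus $v''=0$, and $v'$ is a holomorphic section of the normal bundle. Applying the conormal form $dz-2\zeta\,d\zeta$ to $v'$ gives an entire function of modulus $(1+4|\zeta|^2)^{1/2}|v'|$. This function tends to zero at infinity, so $v'=0$, a contradiction.
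\end{proof}

\begin{proposition}\label{resolve}
Let $F$ be an $\eps$-minimal branched immersion and let $h$ be as above. There exist fields $u$, called \emph{admissible}, with the following property. For every positive basic $\theta$ with $\|\theta\|_{C^2}$ small enough, $F_\theta$ is an $\eps$-minimal immersion and $\Vol(F_\theta)\le\Vol(F)+1$.

Admissibility means that each $u(y,\cdot)$ belongs to a convex set which depends only on the germs of $F$ and $h$ at $y$.
\end{proposition}

\begin{proof}
Put $\tau=\|\theta\|_{C^2}$. Outside any fixed neighbourhood of $R$, the map $F_\theta$ tends to $F$ in $C^2$ as $\tau\to0$. Near $R$ we distinguish two regions.

Consider first the region where $w/\theta$ is bounded. Fix $y_0\in R$ and put $\theta_0=\theta(y_0)$ and $t=\theta_0^2$. In a chart of $R$, write $y=y_0+t\eta$, $w=\theta_0\zeta$ and $\lambda(\eta)=\theta(y)/\theta_0$. Then
$$\frac{F_\theta-F(y_0)}t=\Bigl(\frac{\Psi(y_0+t\eta,t\zeta^2)-\Psi(y_0,0)}t,\ \lambda\,a(y_0+t\eta)\zeta\Bigr)+t\lambda^4u(y_0+t\eta,\zeta/\lambda).$$
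The Euclidean mean curvature of this map at $(0,\zeta)$ is $t$ times that of $F_\theta$. It is a smooth function of $y_0$, $\zeta$, $t$, $s_1=d\lambda(0)$ and $s_2=d^2\lambda(0)$. It vanishes at $t=s_1=s_2=0$, where the map parametrizes $\mathcal S_{y_0}$. Its derivative in $s_1$ also vanishes there. Indeed, the corresponding variation is a linear function of $\eta$ times the Jacobi field of the family of complex curves $\{(\zeta^2,\lambda\zeta)\}$, and such a product is a Jacobi field of $\R^{n-2}\times\mathcal S$.

Now $|s_1|^2+|s_2|=O(t\tau^2)$. By Taylor's formula and \eqref{conf}, the mean curvature of $F_\theta$ at $(y,\theta\zeta)$ therefore converges, as $\tau\to0$, to
\begin{equation}
H^u(y,\zeta)=H^0(y,\zeta)+\tfrac1ne^{-2\omega(F(y))}Lu(y,\zeta).
\end{equation}
The convergence is uniform for bounded $\zeta$. Here $L$ acts in the variable $\zeta$, and $H^0(y,\cdot)$ is a normal field which depends only on the germs of $F$ and $h$ at $y$. We call $u$ admissible if $|H^u|<\eps$ everywhere.

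Consider next the points with $|w|\ge\theta$ near which the last term of \eqref{formula} vanishes. In the coordinates $(y,z)$ we have $F_\theta=(\Psi,v)$, where $v=\theta(y)a(y)\sqrt z$. Put $\kappa=\theta/|w|+\tau$. Then
$$dv=O(\kappa),\qquad\partial_z^2v=O(\theta|w|^{-3}),\qquad\partial_y\partial_zv=O(\tau|w|^{-1}),\qquad\partial_y^2v=O(\tau).$$
The induced Euclidean metric $g$ is uniformly positive and bounded. Since $v$ is conformal in $z$ and we use Fermi coordinates, its $zz$ block is a scalar matrix up to $O(|w|^2)$. Since $\partial_yv=O(\tau|w|)$, its $yz$ block is $O(|w|)$. The same two properties then hold for $g^{-1}$. As $v$ is harmonic in $z$, it follows that $g^{ij}\partial_i\partial_jv=O(\kappa)$. All the other terms in the mean curvature differ from those of $\Psi$ by $O(|v|+|dv|)$. Hence
\begin{equation}\label{outer}
|H_{F_\theta}-H_F|\le C(\theta/|w|+\tau),
\end{equation}
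with $C$ independent of $u$.

Taking $u=0$ in \eqref{outer} gives $|H^0(y,\zeta)-H_F(y)|\le C/|\zeta|$ for $|\zeta|\ge1$. The vector $H_F(y)$ is normal to $\mathcal S_y$ and has norm less than $\eps$. So for each $y$, Lemma~\ref{dense} provides a compactly supported field $u(y,\cdot)$ with $|H^u(y,\cdot)|<\eps$. The same field works at nearby points $y$, and a partition of unity on $R$ yields an admissible $u$.

Given an admissible $u$, choose $\rho\ge1$ such that $u$ is supported in $|\zeta|<\rho$ and $\max|H_F|+C/\rho<\eps$. We use the first estimate for $|w|\le\rho\theta$ and the second for $|w|\ge\rho\theta$. They show that $F_\theta$ is an $\eps$-minimal immersion for small $\tau$, and that its volume tends to $\Vol(F)$.
\end{proof}

Note that admissible data $(h,u)$ given near a closed subset of $Q$ extend to $Q$, without change on a smaller neighbourhood. One replaces $h$ by $(h\cos\chi,h'\sin\chi)$, where $h'$ is a global choice and $\chi$ is a basic function going from $0$ to $\pi/2$. Then one extends $u$ by a partition of unity.

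We come to the operation that replaces the thin handles. Let $F_1$ and $F_2$ be $\eps$-minimal immersions of closed manifolds $Q_1$ and $Q_2$. Suppose that open subsets of $Q_1$ and $Q_2$ are identified in such a way that $F_1=F_2$ there. Let $\Sigma$ be a compact two-sided hypersurface, possibly with boundary, in this common part. Cut both manifolds along $\Sigma$, and paste each side in $Q_1$ to the opposite side in $Q_2$. We obtain a closed manifold $Q_1*_\Sigma Q_2$ with a branched immersion ramified along $\partial\Sigma$. Proposition~\ref{resolve} gives the following.

\begin{corollary}\label{paste}
The manifold $Q_1*_\Sigma Q_2$ has an $\eps$-minimal immersion of volume at most $\Vol(F_1)+\Vol(F_2)+1$, which agrees with $F_1$ and $F_2$ outside an arbitrarily thin tube around $\partial\Sigma$.
\end{corollary}

The same holds for several disjoint cuts among several manifolds. Topologically, $Q_1*_\Sigma Q_2$ is obtained by removing $\Sigma\times[-1,1]$ from both manifolds and gluing the boundaries by $(x,s)\mapsto(x,-s)$. When $\Sigma$ is a disc, it is the connected sum. Write $\Db V$ for the double of a compact manifold $V$, and regard $V$ as its first half. We shall use two other cases:
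\begin{align}
\Db V*_\Sigma Q&\cong Q&&\text{if }V=\Sigma\times[-1,1];\label{absorb}\\
\Db V_1*_\Sigma\Db V_2&=\Db(V_1\cup_\Sigma V_2)&&\text{if }\Sigma\subset\partial V_1\text{ and }\Sigma\subset\partial V_2.\label{double}
\end{align}
In \eqref{double}, $V_1$ and $V_2$ lie on opposite sides of $\Sigma$.

Suppose now that $n=2$. By Lemma~\ref{start}, we can fix $\eps$-minimal immersions of the sphere, the projective plane and the Klein bottle. Let $Q_1$ be one of these, and let $Q_2$ be an $\eps$-minimal sphere sharing a disc with it. If $\Sigma$ consists of $g+1$ disjoint arcs in this disc, then $Q_1*_\Sigma Q_2$ is $Q_1$ with $g$ handles. Every closed connected surface arises in this way, and the bound of Corollary~\ref{paste} does not depend on $g$. This proves Theorem~\ref{main} for surfaces.

\section{Dimension at least 3}\label{three}

From now on $n\ge3$. A \emph{polyhedron} is a finite subcomplex of a smooth triangulation. We refer to \cite{Ko} for handles and surgeries. As in \cite{Ja}, a surgery along a framed $k$-sphere is said to have \emph{degree} $k$.

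We shall use Gromov's local $h$-principle (\cite{Gr1}; \cite{EM}, \S7.2), in the following form. Consider an open differential relation on maps from an $n$-manifold, invariant under diffeomorphisms of the source. Let $K_0\subset K$ be polyhedra of dimension less than $n$. Then a formal solution near $K$ which is a genuine solution near $K_0$ is homotopic, relative to a neighbourhood of $K_0$, to a genuine solution near $K$.

We first build a finite supply of sheets which is rich enough for every tangent bundle. Consider a manifold $Y^+$ and a map $J:Y^+\to\R^N$ of constant rank $n$. The fibres of $J$ define a foliation, with normal bundle $\xi=TY^+/\ker dJ$. A \emph{transversal} is a map $\gamma$ from an $n$-manifold which is transverse to this foliation; equivalently, $J\gamma$ is an immersion. We call $(Y,J)$ a \emph{model} if:
\begin{itemize}
\item $Y$ is a relatively compact open subset of $Y^+$, and the inclusion is a homotopy equivalence;
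\item the bundle $\ker dJ$ is trivial;
\item $J\gamma$ is $\eps$-minimal for every transversal $\gamma$ to $Y^+$.
\end{itemize}
Unless stated otherwise, transversals take their values in $Y$. The model is \emph{universal} if the classifying map $Y\to BO(n)$ of $\xi$ is $(n-1)$-connected.

\begin{lemma}\label{fill}
Suppose the model is universal, and let $K_0\subset K$ be polyhedra of dimension less than $n$ in an $n$-manifold $U$. Then every germ of transversal along $K_0$ extends to a neighbourhood of $K$. The same holds with $Y^+$ in place of $Y$.
\end{lemma}

\begin{proof}
Up to homotopy, a formal transversal is a fibrewise isomorphism $TU\to\xi$, that is, a lift to $Y$ of the classifying map of $TU$. Such lifts extend over cells of dimension at most $n-1$. The $h$-principle concludes.
\end{proof}

\begin{lemma}\label{attach}
Let $(Y,J)$ be a model and $f$ an $\eps$-minimal immersion of a compact $n$-manifold $V$. Let $V_0\subset V$ be a compact submanifold of codimension $0$, near which $f=J\gamma$ for a transversal $\gamma$. Then there is a model $(Y',J')$, homotopy equivalent to $Y\cup_\gamma V$, which contains copies of $Y$ and $V$ on which $J'$ equals $J$ and $f$. The foliated manifold $Y'$ depends only on the foliation of $Y^+$ and on $V$, $V_0$, $\gamma$.
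\end{lemma}

\begin{proof}
After multiplying $Y$ by an open disc, we may assume that $\gamma$ is an embedding. A trivialization of $\ker dJ$ and the exponential map of the leaves give a tubular neighbourhood $V_0\times D^d\subset Y$ whose discs lie in leaves. Take the interior of
$$Y\times(0,1)\ \cup\ V_0\times D^d\times(0,3)\ \cup\ V\times D^d\times(2,3),$$
and define $J'$ by $J$ on the first piece and by $f$ on the other two. The same construction with slightly larger pieces gives $Y'^+$.
\end{proof}

\begin{proposition}\label{universal}
Given finitely many $\eps$-minimal immersions of closed $n$-manifolds, there is a universal model in which each of them has the form $J\gamma$.
\end{proposition}

\begin{proof}
The disjoint union of the given manifolds is a model, whose leaves are points. Consider the mapping cylinder of its classifying map to a large Grassmannian of $n$-planes. It is obtained from the model by attaching finitely many cells. It suffices to realize successively the cells of dimension $k\le n-1$, together with the tautological bundle over them.

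The attaching map of such a cell, and a trivialization of the bundle over the cell, define a formal transversal along $S^{k-1}\subset\R^n$. By the $h$-principle, it is homotopic to a transversal $\gamma$. Now $\eps$-minimality is also an open invariant relation. Its $2$-jets at a point fibre, with nonempty convex fibres, over the $1$-jets of immersions, and the latter form an $(n-1)$-connected space when $N\ge2n$. So $J\gamma$ extends to an $\eps$-minimal immersion of a neighbourhood $V$ of $D^k$. Lemma~\ref{attach} then attaches the cell.
\end{proof}

Fix a universal model. A \emph{box} is a foliation chart $O\times D^d\subset Y^+$, where $O$ is an $n$-ball; let $p$ be its projection to $O$. A \emph{sheet} for this box is a sphere $S\supset O$ with an $\eps$-minimal immersion $s$ such that $J=s\circ p$. By Lemma~\ref{start}, $Y^+$ is covered by boxes which have sheets of volume at most some $v_0$.

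In the rest of this section, \emph{the constants depend only on the foliated manifolds $Y\subset Y^+$, on such a cover, and on $v_0$}. This will matter in Section~\ref{four}. The next proposition is the main step.

\begin{proposition}\label{sphere}
There is a constant $A$ with the following property. Let $\gamma:U\to Y$ be a transversal, and let $K\subset U$ be a polyhedron of dimension less than $n$ whose regular neighbourhood is a ball. After moving $K$ by an arbitrarily $C^\infty$-small isotopy of $U$, a neighbourhood of $K$ embeds in $S^n$ in such a way that $J\gamma$ extends to an $\eps$-minimal immersion of $S^n$ of volume at most $A$.
\end{proposition}

\begin{proof}
We may take $U$ to be a ball. We can then lift everything to the double cover of $Y^+$ on which $\xi$ is oriented; this cover is connected. Cover the closure of $Y$ by boxes $Y_1,\dots,Y_r$ which meet it. We take each $Y_a$ relatively compact in a box $Y_a^+$, with an orientation-preserving projection $p_a$ and a sheet $(S_a,s_a)$.

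For $a\ne b$, cover $\overline{Y_a}\cap\overline{Y_b}$ by finitely many small boxes. On each of them $p_b=\psi\circ p_a$, where $\psi$ is an orientation-preserving diffeomorphism from a ball of $S_a$ to a ball of $S_b$, and $s_b\circ\psi=s_a$. We call these finitely many maps $\psi$ the \emph{transitions}, and we use them in either direction.

\smallskip
\emph{Step 1: distributing the simplices.} Put $\gamma_a=p_a\gamma$ on $\gamma^{-1}(Y_a)$. This is a local diffeomorphism. The $(n+1)$-tuples of distinct points of $K$ depend on at most $n^2-1$ parameters, while having the same image under $\gamma_a$ is a condition of codimension $n^2$. After a generic small isotopy, each $\gamma_a$ is therefore at most $n$-to-one on $K$.

Cover $K$ by compact subsets $K_a\subset\gamma^{-1}(Y_a)$. Every point of $S_a$ has a neighbourhood $O$ such that $K_a\cap\gamma_a^{-1}(O)$ is covered by $n$ open sets $U_1(O),\dots,U_n(O)$, which $\gamma_a$ maps injectively into $O$. After a refinement, the sets $O$ fall into $n+1$ classes, each made of pairwise disjoint sets. For a fixed $i$, the map $\gamma_a$ is injective on the union of the $U_i(O)$ over one class. Hence $K$ is covered by $rn(n+1)$ open sets, each embedded in a sheet by some $\gamma_a$.

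After subdividing $K$, we can thus distribute its simplices into $m\le rn^2(n+1)$ families. Each family consists of simplices of the same dimension, all lying in one of these open sets.

\smallskip
\emph{Step 2: one sheet for each family.} Order the families by increasing dimension, and let $V_i$ be a thin regular neighbourhood of the union of the first $i$ of them. We construct a manifold $Q_i$, obtained from $\Db V_i$ by surgeries of degree $0$ in its second half. It will have an $\eps$-minimal immersion equal to $J\gamma$ near $V_i$, of volume at most $i(v_0+1)$.

Start with $Q_0=\emptyset$. The manifold $V_i$ is obtained from $V_{i-1}$ by attaching one thin handle for each simplex of the $i$-th family, along a hypersurface $\Sigma\subset\partial V_{i-1}$. Some $\gamma_a$ embeds these handles as disjoint balls in a new copy of $S_a$, which is then the connected sum of their doubles. Both immersions equal $J\gamma$ near $\Sigma$. We put $Q_i=Q_{i-1}*_\Sigma S_a$ and apply Corollary~\ref{paste} and \eqref{double}. Finally we shrink $V_i$ slightly, so that it misses the tube around $\partial\Sigma$.

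The tubes created in this process are disjoint, and they miss $K$. Outside them, $Q_m$ has local charts with values in the sheets, in which the immersion is given by the $s_a$. The changes of charts are locally compositions of transitions. In particular $Q_m$ is orientable. Since $V_m$ is a ball, $Q_m$ is a connected sum of copies of $S^1\times S^{n-1}$. Thus $Q_m=\Db T$, where $T$ is a thin regular neighbourhood of a connected graph $\Gamma$. We may take $\Gamma$ disjoint from $K$ and, by general position, from the tubes.

An orientable thickening of a graph has the form $\Sigma\times[-1,1]$. By \eqref{absorb}, it therefore suffices to extend the immersion of $T$ to an $\eps$-minimal sphere of bounded volume. Pasting this sphere to $Q_m$ will give a sphere containing $Q_m\setminus T$, hence a neighbourhood of $K$.

Note that the construction of the $Q_i$ also works for simplices of dimension $n$. If each family is a single small simplex, no surgeries of degree $0$ occur. So if $\gamma_0$ is a \emph{fixed} transversal from a closed ball to $Y^+$, then $J\gamma_0$ extends to an $\eps$-minimal sphere, whose volume is bounded in terms of $\gamma_0$, the boxes and $v_0$.

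\smallskip
\emph{Step 3: a sphere containing $\Gamma$.} Let $\Gamma_0$ be the connected graph with one vertex for each $a$ and one edge for each transition. Cut it into stars at the midpoints of its edges. Fix once and for all a transversal $\gamma_0$ to $Y^+$, defined on an oriented thickening $T_0$ of $\Gamma_0$, with the following properties. It sends the star of $a$ into $Y_a^+$, the map $p_a\gamma_0$ embeds this star, and each midpoint goes into the box of the corresponding transition.

Attaching handles of index $2$ turns $T_0$ into a ball. By Lemma~\ref{fill}, $\gamma_0$ extends over these handles if they are thin. By the preceding remark, $J\gamma_0$ extends from $T_0$ to an $\eps$-minimal sphere $S_0$ of bounded volume.

Now cut $\Gamma$ at finitely many points of its edges, so that each piece is sent by a chart to one sheet and adjacent pieces are related by a single transition. Since $n\ge3$, a small perturbation of $\Gamma$ makes the pieces of $\Gamma\sqcup\Gamma_0$, slightly prolonged, disjointly embedded in each $S_a$.

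For each transition $\psi$, take a small $(n-1)$-disc transverse to the graph at every cut point where $\psi$ is used. Join these discs by thin bands in the domain of $\psi$, so as to form a single disc $\Sigma_\psi$. If the cores of the bands are generic, all the discs $\Sigma_\psi$ and $\psi(\Sigma_\psi)$ are disjoint, and they meet the pieces only at the cut points. Take one copy of each sheet, and cut and paste along these pairs of discs. We obtain an $\eps$-minimal manifold $X$ of volume at most $rv_0+1$. It contains a neighbourhood of $\Gamma\sqcup\Gamma_0$ with its given immersion.

To identify $X$, shrink each $\Sigma_\psi$ within itself to a small disc around its unique point on $\Gamma_0$. Then \eqref{double} shows that $X$ is the double of a thin neighbourhood of $\Gamma_0$. By \eqref{absorb}, pasting $X$ to $S_0$ along this neighbourhood gives a sphere. This sphere has bounded volume and contains a neighbourhood of $\Gamma$, as required.
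\end{proof}

We say that an $\eps$-minimal immersion of a closed manifold is \emph{carried} by the model if it has the form $J\gamma$ outside a regular neighbourhood of a graph, not necessarily connected. This holds in particular if it has that form near the $(n-2)$-skeleton of a triangulation. We now show that the germ along such a skeleton can be prescribed at bounded cost.

\begin{proposition}\label{prescribe}
Let $F$ be a carried immersion of a closed connected manifold $Q$. Let $Z$ be the $(n-2)$-skeleton of a triangulation of $Q$, and $\gamma'$ a transversal defined near $Z$. Then there are a diffeomorphism $\phi$, arbitrarily $C^\infty$-close to the identity, and an $\eps$-minimal immersion $F'$ of $Q$, such that $F'=J\gamma'$ near $\phi(Z)$ and
$$\Vol(F')\le\Vol(F)+(n-1)(A+1).$$
\end{proposition}

\begin{proof}
By general position, after composing $F$ with a diffeomorphism, we have $F=J\gamma$ on a connected neighbourhood $U$ of $Z$. Let $Z^j$ be the $j$-skeleton. Suppose that $\gamma=\gamma'$ near $Z^{j-1}$, where $0\le j\le n-2$. We shall obtain the same near $Z^j$, at the price of a small perturbation of $Z$ and of a volume increase of at most $A+1$.

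In the interior of each $j$-simplex choose a closed $j$-disc $D$, such that $\gamma=\gamma'$ near the closure of the rest of the simplex. Push the interior of $D$ slightly in a normal direction. This gives a disc $D'$ with the same boundary, and $D\cup D'$ bounds a $(j+1)$-disc $E\subset U$ with $E\cap Z^j=D$. For $j=0$, $E$ is a short segment from the vertex $D$ to a point $D'$. We take the discs $E$ disjoint. Join the discs $D'$, in the pattern of a tree, by arcs in $U$ which otherwise miss $Z^j$ and the discs $E$.

The union $K$ of the discs $E$ and the arcs has dimension less than $n$, and its regular neighbourhood is a ball. By Lemma~\ref{fill}, there is a transversal $\gamma''$ near $K$ which equals $\gamma'$ near the discs $D$, and equals $\gamma$ near the discs $D'$ and the arcs. Apply Proposition~\ref{sphere}, and move both $K$ and $Z$ by the small isotopy it provides. All the equalities above persist. Moreover $J\gamma''$ now extends from a thin regular neighbourhood $V$ of $K$ to an $\eps$-minimal sphere of volume at most $A$.

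Along $\partial V$, the germs of $\gamma''$ and $\gamma$ can differ only on the part which faces the discs $E$ away from $D'$. This part lies in the interior of a union of disjoint $(n-1)$-discs, one for each $E$. These discs miss $Z^j$, because $Z^j$ crosses $\partial V$ only near the spheres $\partial D$. Since $Z^j\cap\partial V$ has codimension at least $2$ in $\partial V$, we can join them into a single disc $\Sigma'$ which misses $Z^j$. Let $\Sigma$ be the complementary disc in $\partial V$. Then $\gamma''=\gamma$ near $\Sigma$, so we can form $Q*_\Sigma S^n$.

In this manifold, the exterior of $V$ in $Q$ is pasted along $\Sigma$ to the copy of $V$ in $S^n$. Together they form $Q$ cut open along $\Sigma'$. The remainder is $\Db V$ cut open along $\Sigma'$, which is a standard ball. So $Q*_\Sigma S^n$ is diffeomorphic to $Q$. Outside a small ball $\beta\subset U\setminus Z^j$ around $\Sigma'$, the new immersion equals $J\gamma''$ on $V$ and $F$ elsewhere. On $U\setminus\beta$ it is therefore given by a transversal, which equals $\gamma'$ near $Z^j$.

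Finally, compose the immersion with a diffeomorphism, supported near $\beta$, which moves $Z$ off $\beta$. It is then again given by a transversal near all of $Z$. This completes the induction.
\end{proof}

\begin{proposition}\label{surgery}
There is a constant $c$ with the following property. Let $F$ be a carried immersion of a closed connected manifold $Q$. Let $Q'$ be obtained from $Q$ by any number of disjoint surgeries of the same degree $k\le n-2$. Then $Q'$ has a carried immersion of volume at most $\Vol(F)+c$.

Likewise, if two closed connected manifolds have carried immersions $F_1$ and $F_2$, their connected sum has one of volume at most $\Vol(F_1)+\Vol(F_2)+c$.
\end{proposition}

\begin{proof}
Let $V$ be a boundary connected sum of copies of $D^{k+1}\times D^{n-k-1}$, one for each surgery. It is a ball. Let $\Sigma\subset\partial V$ be the corresponding boundary connected sum of the copies of $S^k\times D^{n-k-1}$. Joining the framed spheres by arcs gives an embedding of $\Sigma\times[-1,1]$ in $Q$.

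Place $V$ in a sheet $S$, inside a ball on which the immersion is given by a transversal $\gamma'$. The complement of $\Sigma\times[-1,1]$ in $S$ is a boundary connected sum of copies of $D^{k+1}\times S^{n-k-1}$. Hence $Q*_\Sigma S\cong Q'$.

In $Q$, the set $\Sigma\times[-1,1]$ is a regular neighbourhood of a polyhedron $K$ of dimension at most $\max(k,1)\le n-2$. Include $K$ in a skeleton $Z$, extend the germ of $\gamma'$ by Lemma~\ref{fill}, and apply Proposition~\ref{prescribe}. Shrink $\Sigma\times[-1,1]$ into a thin neighbourhood of $\phi(K)$, by the same isotopy in $Q$ and in $S$, and move $V$ accordingly. The two immersions are now given by the same transversal near $\Sigma$, so Corollary~\ref{paste} applies. The result has the form $J\gamma$ except on two disjoint sets: the complement in $Q$ of a regular neighbourhood of $\phi(Z)$, and a neighbourhood of the ball $S\setminus V$. It is therefore carried.

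For a connected sum, prescribe the same transversal near a vertex of each manifold, and cut and paste along a small disc. The tube around the boundary of this disc lies in a ball, so the result is again carried.
\end{proof}

The last step follows the proof of Proposition~3.2 of \cite{Ja}. In addition, we group the surgeries by degree.

\begin{proposition}\label{cobordism}
Let $M_0$ and $M$ be closed and connected, and let $F$ be a carried immersion of $M_0$. Suppose either that they are oriented and cobordant in the oriented sense, or that they are cobordant and $M$ is not orientable. Then $M$ has a carried immersion of volume at most $\Vol(F)+nc$.
\end{proposition}

\begin{proof}
Take a connected cobordism from $M_0$ to $M$, oriented in the first case. It has a handle decomposition with indices between $1$ and $n$, in increasing order, in which handles of equal index are attached simultaneously. The handles of index at most $n-1$ lead to a connected manifold $M'$, by $n-1$ applications of Proposition~\ref{surgery}.

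Dually, $M'$ is obtained from $M$ by surgeries of degree $0$. Choose disjoint circles in $M'$, each passing once through one of these handles and through no other. In the oriented case their normal bundles are trivial. In the other case we make them trivial by adding, where necessary, an orientation-reversing loop of $M$. By the handle cancellation lemma, surgery along these circles gives $M$. This is one more application of Proposition~\ref{surgery}.
\end{proof}

By R.~Thom \cite{Th}, the unoriented cobordism group is finite. The oriented group $\Omega_n$ is finitely generated, and it is finite unless $4$ divides $n$. When the relevant group is finite, choose a connected representative of each class and immerse it by Lemma~\ref{start}. Include these immersions in a universal model by Proposition~\ref{universal}. Proposition~\ref{cobordism} then proves Theorem~\ref{main} for all non-orientable manifolds, and for all manifolds whose dimension is not divisible by $4$.

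\section{Dimension divisible by 4}\label{four}

Let $n=4l$. It remains to find a carried immersion of uniformly bounded volume in each class of $\Omega_n$. Repeated connected sums will not do, since their volumes add up. We use instead double branched covers of manifolds that bound.

Let $C=\C P^{2j_1}\times\dots\times\C P^{2j_s}$, where $j_i\ge1$ and $\sum j_i=l$. The smooth quadric $X_j\subset\C P^{2j+1}$ is a double cover of $\C P^{2j}$, branched along a smooth quadric. Replacing the first factor of $C$ by $X_{j_1}$ thus gives a double branched cover $\widetilde C\to C$. Put
$$P_0=C\,\#\,(-C)\,\#\,(S^1\times S^{n-1}),$$
where the sums are taken away from the branch locus $B\subset C$. Extend the cover trivially over the other summands. We obtain a double cover $\pi:P\to P_0$, branched along $B$, with $[P]=[\widetilde C]-2[C]$.

\begin{lemma}\label{index}
The finitely many classes $[P]$ generate a subgroup of finite index in $\Omega_n$.
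\end{lemma}

\begin{proof}
Let $s_j$ be the characteristic number given by the $j$-th power sum of the Pontryagin roots. Any sequence of classes $x_j\in\Omega_{4j}$ with $s_j(x_j)\ne0$ generates the algebra $\Omega_*\otimes\mathbb Q$ (\cite{MS}, \S\S16--18). We have $s_j(\C P^{2j})=2j+1$ and $s_j(X_j)=2(2j+2-4^j)$. Hence
$$s_j\bigl([X_j]-2[\C P^{2j}]\bigr)=2(1-4^j)\ne0.$$
So the ideal generated by these differences contains all elements of positive degree. Its part of degree $n$ is spanned by the classes $[P]$.
\end{proof}

The branch loci will have to be removed at a scale that we do not control. We therefore prepare a family of models which covers all small scales, with uniform constants.

For each $P$, fix an $\eps$-minimal immersion $f$ of $P_0$, and admissible data $(h,u)$ for the branched immersion $f\pi$. Write $f_\theta$ for the maps of $P$ given by \eqref{formula}.

Every point of $P$ has a neighbourhood from which $f\pi$ extends to an $\eps$-minimal branched immersion of $S^n$. To see this, apply Lemma~\ref{start}(ii) to $f$ at the image point. If that point lies in $B$, take then the double cover branched along an unknotted $(n-2)$-sphere which extends the germ of $B$. The germs of $h$ and $u$ extend to admissible data on this sphere. Fix a finite cover of $P$ by such neighbourhoods.

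Fix also a basic partition of unity $\chi_1,\dots,\chi_k$ on $P$, with each $\chi_i$ supported in the interior of a ball. For constants $0<\beta\le\alpha$, put
$$\theta_i=\alpha-(\alpha-\beta)(\chi_1+\dots+\chi_i),\qquad0\le i\le k.$$
These functions are positive and basic, with $\theta_0=\alpha$, $\theta_k=\beta$ and $\|\theta_i\|_{C^2}=O(\alpha)$. After shrinking the cover slightly, they extend with the same bounds to the spheres above: one multiplies the sum by a fixed basic cutoff. By Proposition~\ref{resolve}, we can fix $\alpha$ so small that all the $f_{\theta_i}$, and their extensions to these spheres, are $\eps$-minimal immersions whose volumes are bounded independently of $\beta$.

We now choose the universal model $(Y,J)$. By Proposition~\ref{universal}, we may require it to contain:
\begin{itemize}
\item for each $P$, the immersions $f$ of $P_0$ and $f_\alpha$ of $P$;
\item an immersion of $S^n$;
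\item an immersion of one connected manifold in each coset of the subgroup of Lemma~\ref{index}.
\end{itemize}

Fix $P$. The immersions $f_{\theta_{i-1}}$ and $f_{\theta_i}$ agree outside a ball. Apply Lemma~\ref{attach} $k$ times, with $V=P$ and with $V_0$ the complement of that ball. We obtain a model $(Y',J_\beta)$ which contains both $(Y,J)$ and the immersion $f_\beta$. Up to homotopy we have only attached $n$-cells, so this model is universal.

The foliated manifold $Y'$ does not depend on $\beta$. On each sufficiently small box, $J_\beta$ is either independent of $\beta$ or given by one of the $f_{\theta_i}$. In the second case, the spheres above serve as sheets. Hence \emph{the constants of Section~\ref{three} for $(Y',J_\beta)$ are bounded independently of $\beta$}.

\begin{proposition}\label{multiples}
There is a constant $c'$ such that, for every integer $m\ge1$, the class $m[P]$ contains a connected manifold with an immersion carried by $(Y,J)$ of volume at most $c'$.
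\end{proposition}

\begin{proof}
Let $\varpi:Q\to P_0$ be the $m$-fold cyclic covering defined by the summand $S^1\times S^{n-1}$. Pulling back $\pi$ gives a connected double branched cover $\tilde\pi:\widetilde Q\to Q$, and a covering $\tilde\varpi:\widetilde Q\to P$. The manifold $Q$ is the connected sum of $S^1\times S^{n-1}$ and $m$ copies of $C\#(-C)$. So $[Q]=0$ and $[\widetilde Q]=m[P]$. By Proposition~\ref{cobordism}, $Q$ has a carried immersion whose volume is bounded independently of $m$.

Take a fine triangulation of $P_0$ in general position with respect to $B$, as in Whitney's method (\cite{Wh}, Chapter~IV). Thus $B$ is transverse to every simplex, and it meets each of them either not at all or like a generic affine subspace of codimension $2$. This property is stable under small isotopies. Lift the triangulation to $Q$ and let $Z$ be its $(n-2)$-skeleton. By Proposition~\ref{prescribe}, $Q$ has an $\eps$-minimal immersion $F$, still of bounded volume, which equals $f\varpi$ near $\phi(Z)$.

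The branched immersion $F\tilde\pi$ equals $f\pi\tilde\varpi$ near $\widetilde Z=\tilde\pi^{-1}(\phi(Z))$. Pull back the data $(h,u)$ near $\widetilde Z$, and extend them to admissible data on $\widetilde Q$. Apply Proposition~\ref{resolve} with a constant function $\theta=\beta$, as small as necessary. We obtain an $\eps$-minimal immersion $\widetilde F$ of $\widetilde Q$ of volume at most $2\Vol(F)+1$. After a permutation of the added coordinates, it equals $f_\beta\tilde\varpi$ near $\widetilde Z$.

The complement of a thin regular neighbourhood of $\phi(Z)$ consists of truncated $n$-simplices, glued along truncated $(n-1)$-simplices. Each of these cells meets the branch locus in an unknotted disc of codimension $2$, or not at all. Its preimage therefore consists of one or two cells. So the preimage of the whole complement is again a union of balls glued along disjoint boundary discs, that is, a regular neighbourhood of a graph. This shows that $\widetilde F$ is carried by $(Y',J_\beta)$.

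Finally, apply Proposition~\ref{prescribe} to $\widetilde F$ in the model $(Y',J_\beta)$, with a transversal $\gamma'$ taking its values in $Y$. Such a transversal exists by Lemma~\ref{fill}. The resulting immersion is carried by $(Y,J)$. The added volume is bounded independently of $\beta$, hence of $m$.
\end{proof}

Let $M$ be a closed connected oriented $n$-manifold. Write $[M]=[M_0]+\sum_Pm_P[P]$, where $M_0$ is one of the chosen coset representatives. Proposition~\ref{multiples} represents each nonzero term $m_P[P]$ by a carried immersion of bounded volume; if $m_P<0$ we reverse the orientation. The number of terms depends only on $n$. By Proposition~\ref{surgery}, their connected sum with $M_0$ has a carried immersion of volume bounded in terms of $n$ and $\eps$. This connected sum is cobordant to $M$, so Proposition~\ref{cobordism} completes the proof of Theorem~\ref{main}.

\end{document}
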